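\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,cite,latexsym}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Superpatterns from Dynamic Shannon Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a permutation of length $O(n \log^2 n)$ that contains every
321-avoiding permutation of length $n$, improving on $O(n^{3/2})$, and
prove that length $\Omega(n \log n)$ is necessary.  The construction is a
dynamic alphabetic Shannon code in which each codeword nearly determines
its next value.  For permutations with no decreasing subsequence of fixed
length $k$, the same code gives length $O(n^{2 - 2/(k-1)} \log^{2k} n)$.
These results answer three questions of Bannister, Devanny and Eppstein.
We also apply the code to skew-merged permutations, dominance drawings and
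adjacency labels.
\end{abstract}

\section{Introduction}

Finding short superpatterns is a problem in extremal combinatorics with
applications to graph drawing.  A permutation $\sigma$ \emph{contains} a
permutation $\pi$ if some subsequence of $\sigma$ is in the same relative
order as $\pi$; otherwise, $\sigma$ \emph{avoids} $\pi$.  An
\emph{$n$-superpattern} for a class of permutations is a permutation that
contains every member of the class of length $n$.  It need not belong to
the class itself.  We want it to be as short as possible.

For the class of all permutations, the shortest $n$-superpattern has
length $\Theta(n^2)$~\cite{Arr99}; Engen and Vatter~\cite{EV21} survey
work on the constant.  Bannister, Cheng, Devanny and
Eppstein~\cite{BCDE14} used superpatterns for the 213-avoiding
permutations to build universal point sets for planar graphs, and showed
that every proper subclass of that class has superpatterns of near-linear
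length.

Bannister, Devanny and Eppstein~\cite{BDE14} then studied the 321-avoiding
permutations, which are the unions of two increasing subsequences.  They
gave an $n$-superpattern of length $O(n^{3/2})$ and closed their paper
with a list of questions, including these three:
\begin{enumerate}
\item Does every proper subclass of the 321-avoiding permutations have
superpatterns of near-linear length?
\item Do the permutations avoiding $k \cdots 21$ have superpatterns of
length $O(n^{2 - 1/(k-1)})$?
\item Is there any nontrivial lower bound for the 321-avoiding
permutations or their subclasses?
\end{enumerate}
To our knowledge, their bound has not been improved and these questions
have remained open.  If the superpattern must itself avoid 321, then
nearly quadratic length is necessary~\cite{ALM24}.

Our approach comes from data compression.  Shannon's code~\cite{Sha48}
gives each character a share of the code space proportional to its weight.
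In the alphabetic version~\cite{GM59,Meh77}, the shares are laid out in
the order of the characters, so a codeword is essentially a partial sum of
weights.  Gagie~\cite{Gag05} showed how to maintain a Shannon code cheaply
while the weights change.  His idea is to leave enough \emph{slack} that
an out-of-date code stays valid for a while, and to use that time to
refresh the code in the \emph{background}, one piece per step.

To see why this is relevant, recall Waton's observation~\cite{Wat07} that
every 321-avoiding permutation can be drawn on two parallel lines, say
$y = x$ and $y = x + 1$.  Read a real number $z$ as an occurrence of the
character $z - \lfloor z \rfloor$ at time $\lfloor z \rfloor$.  Suppose we
replace each coordinate $z$ by an integer codeword $\varphi(z)$,
preserving order.  A point on the upper line becomes
$(\varphi(z), \varphi(z+1))$, the codewords of one character at two
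consecutive times.  Thus, a dynamic alphabetic code that can make only a
few different updates yields a short superpattern.

The closest earlier use of such codes is in adjacency labelling.
Dujmovi\'c et al.~\cite{DEG21} label planar graphs using a sequence of
search trees, rebalanced a few levels at a time, in which the change to
each search path has a short description.  Gawrychowski and
Janczewski~\cite{GJ22} simplified this using B-trees, and
Rotbart~\cite{Rot26} has recently revisited the slack in those trees.
From~\cite{DEG21} we borrow the ideas of refreshing levels from the top
down and of smoothing weights over time, the latter being a form of
fractional cascading~\cite{CG86}.  We work with partial sums instead of
trees.  This makes each update an affine map with small rational slope,
which we need for the second question.

In this paper, we answer all three questions affirmatively.  In
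Section~\ref{lower_section}, we prove that an $n$-superpattern for the
321-avoiding permutations has length $\Omega(n \log n)$.  In
Section~\ref{code_section}, we describe and analyze our code.
Section~\ref{main_section} gives our main results: superpatterns of length
$O(n \log^2 n)$ for the whole class of 321-avoiding permutations, and of
length $O(n^{2 - 2/(k-1)} \log^{2k} n)$ for the permutations avoiding
$k \cdots 21$.  Both are stronger than what was asked.  In
Section~\ref{variations_section}, we treat three related problems.  A
factor of $\log n$ remains between our bounds for $k = 3$, and we do not
prove that our exponent is optimal for $k \geq 4$.

Throughout, $n \geq 2$, $k$ is a constant, logarithms are binary unless a
base is shown, and $[M] = \{0, \ldots, M - 1\}$.  For real $y$ and
$u > 0$, we write $y \bmod u$ for $y - u \lfloor y/u \rfloor$.  A
\emph{drawing} of $\pi$ is a set of points $(x_i, y_i)$ such that
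$x_1 < \cdots < x_n$ and $y_1, \ldots, y_n$ are distinct and in the same
relative order as $\pi$.  Suppose a finite set $S \subset \R^2$ includes a
drawing of each permutation of length $n$ in a class.  A small
perturbation removes all ties between coordinates in $S$ and preserves all
strict inequalities.  Therefore, the class has an $n$-superpattern of
length $|S|$, and it suffices for us to construct such sets.

\section{A Lower Bound}
\label{lower_section}

In this section, we show that linear length is impossible.  As in the
$\Omega(n \log n)$ bound for a subclass of the 213-avoiding permutations
in~\cite{BCDE14}, we use test permutations at many scales.  Those
in~\cite{BCDE14} have long decreasing subsequences, so we need different
ones and a different way to count points.

A \emph{block} of order $s$ consists of two increasing \emph{runs} of $s$
points each, with the first run entirely above and to the left of the
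second.  Let $\tau_{r,s}$ consist of $r$ blocks of order $s$, each
entirely above and to the right of the one before.  For example,
$\tau_{2,2} = 34127856$.  This permutation avoids 321.  If $2rs \leq n$,
then we can extend it to a 321-avoiding permutation of length $n$ by
appending new maxima.

\begin{theorem}
\label{lower_theorem}
Every $n$-superpattern for the 321-avoiding permutations has length at
least $(n/8) \log_9 (n/2)$.
\end{theorem}

\begin{IEEEproof}
Let $\sigma$ be such a superpattern, drawn as the integer points
$(i, \sigma(i))$.  We mark some of these points in rounds.  We also add
horizontal and vertical lines at half-integer coordinates, which cut the
plane into cells.  Our invariant is that the marked points within any one
cell form an increasing sequence.  Initially, there are no marks and no
lines.

For $j = 0, \ldots, \lfloor \log_9 (n/2) \rfloor$, round $j$ is as
follows.  Let $r = 9^j$ and $s = \lfloor n/(2r) \rfloor$, and fix a copy
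of $\tau_{r,s}$ in $\sigma$.  We will add at most four lines per block, so
the number of lines from earlier rounds is at most
\[4 (1 + 9 + \cdots + 9^{j-1}) < r/2\ .\]
The bounding boxes of the $r$ blocks have disjoint projections on each
axis, so each line meets at most one of them.  Hence, at least $r/2$ of
the blocks each lie within a single cell.

Consider such a block.  If the bounding boxes of both its runs contained
marked points, then its cell would contain a decreasing pair of marked
points.  So we can select a run whose bounding box contains no marked
point.  After selecting a run from each such block, we mark the points of
the selected runs and surround each of their boxes by four lines, at
distance $1/2$ from its sides.

The selected boxes are disjoint.  If a new cell meets one of them, then
all its integer points are in that box, so its marked points belong to one
run.  Any other new cell is part of an old cell and has no newly marked
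points.  Thus, the invariant holds.

Since $n/(2r) \geq 1$, we have $s \geq n/(4r)$.  Therefore, each round
marks at least $rs/2 \geq n/8$ new points, and there are more than
$\log_9 (n/2)$ rounds.
\end{IEEEproof}

Each block is a riffle shuffle permutation.  So the proof also shows that
the $O(n \log n)$ bound in~\cite{BDE14} for concatenations of riffles and
their inverses is optimal.

\section{Dynamic Shannon Coding with Predictable Updates}
\label{code_section}

Fix an integer $m \geq 1$ and let
\[\lambda = \lceil \log m \rceil + 7\ , \qquad M = M(m) = 48 \lambda m\ .\]
Given a set $A$ of $m$ real numbers, we will construct a non-decreasing
function $\varphi : \R \to [M]$ that is injective on $A$.  The simplest
such function gives the rank of $z$ in $A$, but then $\varphi(z)$ says
almost nothing about $\varphi(z+1)$.  We use slack and background
processing to ensure that, even without knowing $A$, one can narrow
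$\varphi(z+1)$ down to $O(\lambda)$ values given $\varphi(z)$.  Unlike a
compressor, we may look at all of $A$ before choosing any codeword.

We divide time into \emph{phases} of $\lambda$ steps.  Every real number
can be written uniquely as
\[z = p \lambda + i + a\ ,\]
where the integer $p$ is its phase, $i \in [\lambda]$ is its step and
$a \in [0, 1)$ is its character.  Choose $\delta > 0$ smaller than the
distance between any two elements of $A$, and such that $a + \delta < 1$
for the character $a$ of each element of $A$.  Each element of $A$ with
character $a$ contributes one unit of weight, spread uniformly over
$[a, a + \delta]$.  For $0 \leq t \leq 1$, let $w_p(t)$ be the weight in
$[0, t]$ contributed by the elements in phase $p$.

We introduce slack by letting each phase reserve space for the occurrences
in all phases, at a discount.  Let
\[v_p(t) = \sum_{q \in \mathbb{Z}} 2^{-|p - q|} w_q(t)\ ,\]
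let $V_p = v_p(1)$ and let $P_p(t) = v_p(t) / V_p$.  Then
\begin{equation}
\label{weight_equation}
0 < V_p \leq m \qquad \mbox{and} \qquad \sum_p V_p = 3m\ .
\end{equation}
The function $P_p$ is continuous, non-decreasing and maps $[0, 1]$ onto
itself.  It gives the partial sums for an alphabetic Shannon code for
phase $p$.

On any interval, the increases in $v_p$ and $v_{p+1}$ are within a factor
of 2 of each other, so the increases in $P_p$ and $P_{p+1}$ are within a
factor of 4.  It follows that
\[g^p(P_p(t)) = P_{p+1}(t)\]
defines a function $g^p : [0, 1] \to [0, 1]$ that fixes 0 and 1 and has
all its difference quotients in $[1/4, 4]$.  This function converts the
code for phase $p$ into the code for phase $p + 1$.

We carry out the conversion in the background, one binary scale per step.
For $i \geq 0$, define $g^p_i : [0, 1] \to [0, 1]$ as follows.  At each
multiple of $2^{-i}$, its value is that of $g^p$ rounded down to a
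multiple of $2^{-i-3}$.  Between consecutive multiples of $2^{-i}$, it is
linear.  Our first lemma shows that rounding errors do not accumulate from
step to step.

\begin{lemma}
\label{scale_lemma}
Each $g^p_i$ fixes 0 and 1, has all its slopes in
$\{2/8, 3/8, \ldots, 32/8\}$, and differs from $g^p$ by at most
$5 \cdot 2^{-i}$ everywhere.  Also, $g^p_0$ is the identity.
\end{lemma}

\begin{IEEEproof}
Rounding does not change 0 or 1, which proves the first and last claims.
Between consecutive multiples of $2^{-i}$, the function $g^p$ increases by
between 2 and 32 units of size $2^{-i-3}$.  Rounding both ends down
changes this number of units to its floor or its ceiling, which is an
integer between 2 and 32.  This gives the slopes.  Finally, the two
functions differ by less than $2^{-i-3}$ at the left end of such an
interval, and each increases by at most $4 \cdot 2^{-i}$ across it.
\end{IEEEproof}

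Next, we give each step its own range of codewords.  Let $L_p$ be the
power of 2, possibly less than 1, with $4 V_p \leq L_p < 8 V_p$.  Since
$V_p$ and $V_{p+1}$ are within a factor of 2, we have
$L_{p+1} / L_p \in \{1/2, 1, 2\}$.  Let
\[b_p = 2 \lambda \sum_{q < p} L_q\]
and let $o_p$ be the least multiple of $\lambda L_p$ that is at least
$b_p$.  By~(\ref{weight_equation}),
\begin{equation}
\label{offset_equation}
0 \leq b_p \leq o_p < o_p + \lambda L_p < b_{p+1} < M\ .
\end{equation}
For $z = p \lambda + i + a$, define
\[\Phi(z) = o_p + L_p \bigl( i + g^p_i(P_p(a)) \bigr)\]
and let the codeword be $\varphi(z) = \lfloor \Phi(z) \rfloor$.

By Lemma~\ref{scale_lemma} and~(\ref{offset_equation}), $\Phi$ is
non-decreasing and $\varphi$ takes values in $[M]$.  If $z \in A$ is in
phase $p$, then $z + \delta$ is in the same phase and step, and
\[\Phi(z + \delta) - \Phi(z)
\geq L_p \cdot \frac{1}{4} \cdot \frac{1}{V_p} \geq 1\ .\]
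Since any larger element of $A$ exceeds $z + \delta$, the function
$\varphi$ is injective on $A$.  It remains to analyze how codewords
change, for which we use the next lemma.

\begin{lemma}
\label{update_lemma}
There are an absolute constant $K$ and a fixed finite set $Q$ of rationals
with the following property.  Let $z$ be in step $i$ of phase $p$, let
$L = L_p$, and let
\[u = \begin{cases}
2^{-i-4} L & \mbox{if $i < \lambda - 1$,} \\
L & \mbox{if $i = \lambda - 1$.}
\end{cases}\]
If $x = \varphi(z)$ then, for some $\alpha, \beta, \gamma \in Q$, the
codeword $\varphi(z+1)$ is within $K$ of
\begin{equation}
\label{update_equation}
x + L + \alpha \lambda L + \beta u + \gamma (x \bmod u)\ .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $y = \Phi(z)$ and $y' = \Phi(z+1)$.  Since $u$ is a power of 2, it is
either an integer or less than 1.  In both cases, $y \bmod u$ and
$x \bmod u$ differ by less than 1.  So it is enough to show that $y' - y$
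is within 1 of
\[L + \alpha \lambda L + \beta u + \gamma (y \bmod u)\ .\]
Let $a$ be the character of $z$ and let $\theta = P_p(a)$.  We omit the
superscript $p$.

First, suppose $i < \lambda - 1$.  Let $\theta_0$ be $\theta$ rounded down
to a multiple of $2^{-i-1}$.  Both $g_i$ and $g_{i+1}$ are linear on
$[\theta_0, \theta]$; call their slopes $s$ and $s'$, taking $s = s' = 1$
if $\theta = \theta_0$.  Let $\gamma = s'/s - 1$ and
$y_0 = o_p + L (i + g_i(\theta_0))$.  Then
\[y' - y
= L + L \bigl( g_{i+1}(\theta_0) - g_i(\theta_0) \bigr)
	+ \gamma (y - y_0)\ .\]
Both $g_i(\theta_0)$ and $g_{i+1}(\theta_0)$ are multiples of $2^{-i-4}$
and, by Lemma~\ref{scale_lemma}, they differ by at most
$7.5 \cdot 2^{-i}$.  So the middle term is $j u$ for an integer $j$ with
$|j| \leq 120$.  Also, $y_0$ is a multiple of $u$ and
\[0 \leq y - y_0 \leq 4 \cdot 2^{-i-1} L = 32 u\ .\]
Hence, $y - y_0 = j' u + (y \bmod u)$ for an integer $j'$ with
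$0 \leq j' \leq 32$.  We take $\alpha = 0$ and $\beta = j + \gamma j'$.

Now, suppose $i = \lambda - 1$.  Let $L' = L_{p+1}$ and
$r = L g_{\lambda - 1}(\theta)$.  Then
\[y = o_p + (\lambda - 1) L + r\ , \qquad
y' = o_{p+1} + L' g(\theta)\ .\]
By Lemma~\ref{scale_lemma}, $L' g(\theta)$ differs from $(L'/L) r$ by at
most $8m \cdot 5 \cdot 2^{1 - \lambda} < 1$.  Thus, with
$\gamma = L'/L - 1$, the difference $y' - y$ is within 1 of
\[L + (o_{p+1} - o_p - \lambda L) + \gamma r\ .\]
The middle term is a non-negative multiple of $\lambda L / 2$.  It is less
than $3 \lambda L$, because
\[o_{p+1} < b_{p+1} + \lambda L' \leq b_p + 4 \lambda L
	\leq o_p + 4 \lambda L\ .\]
So it is $\alpha \lambda L$ for some
$\alpha \in \{0, 1/2, \ldots, 5/2\}$.  Finally, $y - r$ is a multiple of
$u = L$ and $0 \leq r \leq u$, so $r = j u + (y \bmod u)$ with
$j \in \{0, 1\}$.  We take $\beta = \gamma j$.

In both cases, $\alpha$, $\beta$ and $\gamma$ come from a finite set of
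rationals that does not depend on $m$, $A$ or $z$.
\end{IEEEproof}

With Lemma~\ref{update_lemma}, we can count all the updates the code will
ever make.  For $E \subseteq \mathbb{Z}^2$, let $E \bmod B$ denote the set
of pairs $(x \bmod B, y \bmod B)$ with $(x, y) \in E$.

\begin{theorem}
\label{code_theorem}
For each $m \geq 1$, there is a set $E_m \subseteq [M]^2$ such that:
\begin{enumerate}
\item for every set $A$ of at most $m$ real numbers, there is a
non-decreasing $\varphi : \R \to [M]$, injective on $A$, with
$(\varphi(z), \varphi(z+1)) \in E_m$ for all real $z$;
\item $|E_m| = O(m \lambda^2)$;
\item $|E_m \bmod B| = O(B \lambda^2)$ whenever $B \geq 1$ is a power of 2.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Let $E_m$ be the set of all pairs $(x, x') = (\varphi(z), \varphi(z+1))$
that our construction produces, over all choices of $A$, $\delta$ and $z$.
The first claim follows, since we can pad a smaller set to size $m$.

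For the second claim, fix $x$.  For the pairs that arise with $L < 1$, we
have $u < 1$, so $|x' - x| = O(\lambda)$ by Lemma~\ref{update_lemma}.
Otherwise, $L$ is one of at most $\lambda$ powers of 2 between 1 and $8m$.
In this case,
\[o_p + i L \leq x \leq o_p + (i + 1) L\]
and $o_p$ is a multiple of $\lambda L$, so $\lfloor x / L \rfloor$ is
congruent to $i$ or $i + 1$ modulo $\lambda$.  Thus, $x$ and $L$ leave at
most two choices for $i$ and, by Lemma~\ref{update_lemma}, $O(1)$ choices
for $x'$.  Altogether, each $x$ has $O(\lambda)$ partners $x'$, so
$|E_m| = O(M \lambda) = O(m \lambda^2)$.

For the third claim, fix $\bar{x} = x \bmod B$.  The pairs with $L < 1$
again give $O(\lambda)$ values of $x' \bmod B$.  For the others, fix $L$,
$i$, $\alpha$, $\beta$ and $\gamma$, which can be done in $O(\lambda^2)$
ways.  Since $u$ and $B$ are powers of 2,
\[x \bmod u = (\bar{x} \bmod u) + j B\]
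for some integer $j$, with $j = 0$ if $u \leq B$.  The denominator of
$\gamma$ is bounded, so $\gamma j B$ takes $O(1)$ values modulo $B$.  The
same is then true of~(\ref{update_equation}), and hence of the integer
$x'$.
\end{IEEEproof}

\section{Superpatterns for Unions of Increasing Sequences}
\label{main_section}

In this section, we turn Theorem~\ref{code_theorem} into superpatterns.
By a \emph{curve} we mean an increasing homeomorphism of $\R$, or its
graph.  We start with two elementary lemmas.  The second is a standard
fact about maps of an interval, and together they imply Waton's
observation.

\begin{lemma}
\label{curve_lemma}
A permutation with no decreasing subsequence of length $d + 1$ has a
drawing on $d$ curves with $c_1(x) < \cdots < c_d(x)$ for all $x$.
\end{lemma}

\begin{IEEEproof}
Group the points $(i, \pi(i))$ by the length of the longest decreasing
subsequence ending there.  This gives $d$ increasing sequences, some
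possibly empty.  Draw a curve through each of them, and let $f_j(x)$ be
the $j$th smallest of the $d$ values these curves take at $x$.  Then each
$f_j$ is a curve and each point lies on some $f_j$.  Let
$c_j = f_j + j/(d+1)$, and move each point up from such an $f_j$ to $c_j$.
Every point rises by less than 1, so their order is unchanged.
\end{IEEEproof}

\begin{lemma}
\label{shift_lemma}
Let $h$ be an increasing homeomorphism of an open interval $I$, with
$h(z) > z$ for all $z \in I$.  Then there is an increasing homeomorphism
$X : I \to \R$ with $X(h(z)) = X(z) + 1$.
\end{lemma}

\begin{IEEEproof}
Choose $z_0 \in I$ and let $z_j = h^j(z_0)$ for $j \in \mathbb{Z}$.  This
sequence is increasing.  It tends to the ends of $I$, because a limit
inside $I$ would be a fixed point of $h$.  Let $X$ map $[z_0, z_1]$
linearly onto $[0, 1]$, and set $X(h^j(z)) = X(z) + j$ for
$z \in [z_0, z_1)$.
\end{IEEEproof}

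Let $D_m$ be the union of $E_m$ and the diagonal
$\{(x, x) : x \in [M(m)]\}$.  The two size bounds in
Theorem~\ref{code_theorem} also hold for $D_m$.  The next lemma says that
any two disjoint curves can be moved into $D_m$ while keeping $m$ chosen
coordinates apart.

\begin{lemma}
\label{pair_lemma}
Let $c$ and $c'$ be curves with $c(x) < c'(x)$ for all $x$, and let
$U, W \subset \R$ with $|U| + |W| \leq m$.  Then there are non-decreasing
$F, G : \R \to [M(m)]$ such that $F$ is injective on $U$, $G$ is injective
on $W$, and $(F(x), G(y)) \in D_m$ for every point $(x, y)$ on $c$ or
$c'$.
\end{lemma}

\begin{IEEEproof}
Apply Lemma~\ref{shift_lemma} to $h = c^{-1} \circ c'$ to obtain $X$, and
let $Y = X \circ c^{-1}$.  Then
\[Y(c(x)) = X(x) \qquad \mbox{and} \qquad Y(c'(x)) = X(x) + 1\ .\]
Let $\varphi$ be given by Theorem~\ref{code_theorem} for
$A = X(U) \cup Y(W)$, and take $F = \varphi \circ X$ and
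$G = \varphi \circ Y$.
\end{IEEEproof}

Our first main result now follows quickly.

\begin{theorem}
\label{main_theorem}
The 321-avoiding permutations have an $n$-superpattern of length
$O(n \log^2 n)$.
\end{theorem}

\begin{IEEEproof}
Draw a 321-avoiding permutation of length $n$ on two curves, by
Lemma~\ref{curve_lemma}.  Apply Lemma~\ref{pair_lemma} with $m = 2n$,
where $U$ and $W$ are the sets of horizontal and vertical coordinates of
the drawing.  The points $(F(x), G(y))$ form a drawing of the same
permutation in $D_{2n}$.  This set depends only on $n$ and has
$O(n \log^2 n)$ points.
\end{IEEEproof}

With $d > 2$ curves, Lemma~\ref{pair_lemma} can handle only two at a time.
We therefore write each coordinate with $d$ digits and devote each digit
to one pair of curves, so that each curve is served by two digits.  Alon
and Capalbo~\cite{AC07} use a double cover of this kind to build universal
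graphs for graphs of bounded degree.  Our additional difficulty is that
the digits must preserve order.  We deal with it by having each digit
separate the places where the digit below it wraps around.

\begin{theorem}
\label{general_theorem}
For each fixed $k \geq 3$, the permutations avoiding $k \cdots 21$ have an
$n$-superpattern of length
\[O \left( n^{2 - 2/(k-1)} \log^{2k} n \right)\ .\]
\end{theorem}

\begin{IEEEproof}
Let $d = k - 1$ and $\Lambda = 48 (\lceil \log (2n) \rceil + 7)$, so that
$M(m) \leq \Lambda m$ for $1 \leq m \leq 2n$.  Let $B$ be the least power
of 2 that is at least $4 \Lambda (2n)^{1/d}$.  For $1 \leq j \leq d$, let
\[m_j = \left\lfloor (2n)^{1 - (j-1)/d} \right\rfloor\ .\]
These parameters depend only on $n$ and $k$, and $M(m_d) \leq B$.

Let $(x_1, y_1), \ldots, (x_n, y_n)$ be a drawing of the given permutation
on curves $c_1, \ldots, c_d$ as in Lemma~\ref{curve_lemma}, and write
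$c_{d+1} = c_1$.  For $j = 1, \ldots, d$ in turn, we apply
Lemma~\ref{pair_lemma} to the curves $c_j$ and $c_{j+1}$, in the
appropriate order, with $m = m_j$ and with sets $U_j$ and $W_j$ defined
next.  Call the resulting functions $F_j$ and $G_j$.

Let $U_1 = \{x_1, \ldots, x_n\}$ and $W_1 = \{y_1, \ldots, y_n\}$.  Say
that two consecutive elements $x < x'$ of $U_1$ form a \emph{$j$-carry} if
\[\lfloor F_j(x) / B \rfloor \neq \lfloor F_j(x') / B \rfloor\ .\]
Since $F_j$ is non-decreasing with values in $[M(m_j)]$, there are at most
$M(m_j)/B$ such carries, and there are no $d$-carries.  For $j < d$, let
$U_{j+1}$ consist of both elements of every $j$-carry.  Define $W_{j+1}$
in the same way from $W_1$ and $G_j$.  Then
\[|U_{j+1}| + |W_{j+1}| \leq \frac{4 \Lambda m_j}{B}
	\leq (2n)^{1 - j/d}\ .\]
The left side is an integer, so it is at most $m_{j+1}$, as the next
application of the lemma requires.

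We now assemble the digits.  Let
\begin{eqnarray*}
F(x) & = & \sum_{j=1}^d B^{j-1} (F_j(x) \bmod B)\ , \\
G(y) & = & \sum_{j=1}^d B^{j-1} (G_j(y) \bmod B)\ .
\end{eqnarray*}
We claim $F$ is strictly increasing on $U_1$.  Let $x < x'$ be consecutive
elements of $U_1$, and let $j$ be the largest index with
$F_j(x) < F_j(x')$.  There is such an index because $F_1$ is injective on
$U_1$.  If $x$ and $x'$ formed a $j$-carry, then we would have $j < d$ and
$x, x' \in U_{j+1}$, so $F_{j+1}(x) < F_{j+1}(x')$, contrary to the choice
of $j$.  Hence,
\[F_j(x) \bmod B < F_j(x') \bmod B\ .\]
All the more significant digits agree, so $F(x) < F(x')$.  Similarly, $G$
is strictly increasing on $W_1$.  Therefore, the points
$(F(x_i), G(y_i))$ form a drawing of the given permutation.

Finally, we count the points that such drawings can use.  Let $S$ be the
set of points in $[B^d]^2$ such that, for at least two indices $j$, the
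pair formed by the $j$th least significant base-$B$ digits of the two
coordinates belongs to $D_{m_j} \bmod B$.  This set depends only on $n$
and $k$.  Each curve took part in two of our applications of
Lemma~\ref{pair_lemma}, and that lemma covers every point on the curve, so
our drawing lies in $S$.  By the third claim of
Theorem~\ref{code_theorem},
\[|S| \leq \binom{d}{2} \cdot O(B \log^2 n)^2 \cdot B^{2(d-2)}\ .\]
Since $B = O(n^{1/d} \log n)$, this is $O(n^{2 - 2/d} \log^{2d+2} n)$.
\end{IEEEproof}

\section{Variations on the Construction}
\label{variations_section}

In this section, we give near-linear universal structures for skew-merged
permutations, for dominance drawings and for two classes of graphs.  Each
follows from Theorem~\ref{code_theorem} or Theorem~\ref{main_theorem}.

\subsection{Skew-Merged Permutations}

A permutation is \emph{skew-merged} if it is the union of an increasing
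subsequence and a decreasing subsequence.  Theorem~\ref{main_theorem} and
its mirror image cover the other unions of two monotone subsequences.  A
skew-merged permutation has a drawing with four arms.  We can straighten
three of them and use our code for the fourth.

\begin{theorem}
The skew-merged permutations have an $n$-superpattern of length
$O(n \log^2 n)$.
\end{theorem}

\begin{IEEEproof}
Draw a curve through the increasing subsequence, and the graph of a
decreasing homeomorphism of $\R$ through the decreasing one.  They cross
exactly once.  By applying increasing homeomorphisms to the axes, we may
assume that the first is $y = x$ and the second is $y = f(x)$, with
$f(0) = 0$.  On both axes, replace each negative coordinate $t$ by
$-f^{-1}(t)$, which preserves order.  Now every point either satisfies
$|x| = |y|$ or has the form $(-z, h(z))$ with $z > 0$, where
$h = f \circ f$ is an increasing homeomorphism of $(0, \infty)$.

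Let $Z$ be the set of absolute values of the non-zero coordinates, so
$|Z| \leq 2n$.  Each element of $Z$ is a fixed point of $h$ or lies in a
maximal open interval free of fixed points.  The function $h$ maps such an
interval onto itself.  By Lemma~\ref{shift_lemma}, applied to $h$ or
$h^{-1}$, we can map the interval increasingly to $\R$ so that $h$ becomes
a shift by $1$ or $-1$.  The image of the part of $Z$ in each interval is
finite.  So we can translate these images, and place the fixed points that
belong to $Z$, in their original order.  This gives a strictly increasing
$X : Z \to \R$ such that
\[X(h(z)) - X(z) \in \{-1, 0, 1\}\]
whenever $z$ and $h(z)$ are both in $Z$.

Apply Theorem~\ref{code_theorem} with $m = 2n$ and $A = X(Z)$.  For
$z \in Z$, replace each coordinate $\pm z$ by $\pm (1 + \varphi(X(z)))$.
This also preserves order.  Each resulting point either is an integer
point with $|x| = |y| \leq M(2n)$, or is $(-1 - s, 1 + t)$ with $(s, t)$
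or $(t, s)$ in $E_{2n}$.  There are $O(n \log^2 n)$ such points.
\end{IEEEproof}

\subsection{Dominance Drawings}

A \emph{dominance drawing} of a partial order places its elements at
points in the plane, so that one element is less than another exactly when
its point is below and to the left of the other's.  Bannister, Devanny and
Eppstein~\cite{BDE14} studied 321-avoiding permutations in order to draw
partial orders of width two, that is, those with no three pairwise
incomparable elements.  They obtained a universal set of $O(n^{3/2})$
points.  Their reduction now gives a near-linear bound.

\begin{theorem}
There is a set of $O(n \log^2 n)$ points that supports a dominance drawing
of every $n$-element partial order of width at most two.
\end{theorem}

\begin{IEEEproof}
A partial order of width at most two is the intersection of two linear
orders~\cite{Dil50}.  Using ranks in those orders as coordinates gives a
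dominance drawing that is also a drawing of a permutation.  Decreasing
subsequences correspond to antichains, so this permutation avoids 321.  We
can therefore use a drawing of the superpattern from
Theorem~\ref{main_theorem}.
\end{IEEEproof}

\subsection{Adjacency Labels}

A graph is \emph{induced-universal} for the $n$-vertex graphs in a class
if it contains each of them as an induced subgraph.  If it has $N$
vertices, then the vertices of each such graph can be given
$\lceil \log N \rceil$-bit labels from which adjacency can be
decided~\cite{KNR92}.  We consider bipartite permutation graphs, which are
the bipartite inversion graphs of permutations, and unit interval graphs,
which are the intersection graphs of closed intervals of length 1.  For
both, storing two coordinates per vertex takes $2 \log n + O(1)$ bits.
For the first, the superpattern in~\cite{BDE14} reduces this to
$(3/2) \log n + O(1)$.

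\begin{theorem}
The $n$-vertex bipartite permutation graphs and the $n$-vertex unit
interval graphs have induced-universal graphs with $O(n \log^2 n)$
vertices, and hence adjacency labels of $\log n + 2 \log \log n + O(1)$
bits.
\end{theorem}

\begin{IEEEproof}
A permutation whose inversion graph is bipartite avoids 321, since that
pattern gives a triangle.  So the inversion graph of the superpattern from
Theorem~\ref{main_theorem} serves for the first class.

For the second, regard each pair $(x, x') \in E_{2n}$ as the closed
interval $[x, x']$, and take the intersection graph of these intervals.
Represent the given graph by intervals $[z_i, z_i + 1]$.  We may assume
the $z_i$ are distinct, by scaling them by a factor slightly less than 1
and then perturbing them.  Let $\varphi$ be given by
Theorem~\ref{code_theorem} for the set of all endpoints, with $m = 2n$.
Since $\varphi$ is strictly increasing on this set, the intervals
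$[\varphi(z_i), \varphi(z_i + 1)]$ are distinct and have the same
intersections as the original ones.  All of them come from $E_{2n}$.
\end{IEEEproof}

\end{document}
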